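# A short proof of the nondegeneracy of nonradial sign-changing solutions of the stationary nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ao, Musso and Wei proved that $\Delta u-u+|u|^{p-1}u=0$ has nondegenerate, nonradial, sign-changing solutions of arbitrarily large energy, for every dimension $N\ge2$ and every subcritical $p$. We give a short proof for the same family of solutions. An exact reciprocity identity turns each element of the kernel into a displacement of the bumps that satisfies a nearest-neighbour system. One subtraction splits this system into two equations on a regular polygon. The first gives the translations and the second the rotations.

## 1. Introduction

Let $N\ge 2$ and $1<p<\frac{N+2}{N-2}$, with $1<p<\infty$ if $N=2$. Put $f(t)=|t|^{p-1}t$ and consider
$$\Delta u-u+f(u)=0,\qquad u\in H^1(\mathbb R^N). \tag{1}$$
For a solution $u$, let
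$$L_u=\Delta-1+f'(u),\qquad \mathcal Z_u=\{\phi\in H^1(\mathbb R^N):L_u\phi=0\}.$$
A *Killing field* is a vector field $X(x)=v+\Omega x$ with $\Omega$ skew-symmetric. We write $\|X\|=|v|+|\Omega|$ and $Xu=X\cdot\nabla u$. The functions $Xu$ form a finite-dimensional subspace $\widetilde{\mathcal Z}_u\subset\mathcal Z_u$. Following [DKM], $u$ is *nondegenerate* if $\mathcal Z_u=\widetilde{\mathcal Z}_u$.

**Theorem 1** (Ao–Musso–Wei [AMW]). *Equation (1) has a sequence of nonradial, sign-changing, nondegenerate solutions whose energies tend to infinity.*

**Previous work.** The positive solution of (1) is unique up to translation and is nondegenerate [K, NT]. Musso, Pacard and Wei [MPW] constructed nonradial sign-changing solutions from many copies of it. Ao, Musso and Wei proved that these solutions are nondegenerate, adapting the method of [MW] for the Yamabe equation. Their 48-page paper contains the only earlier proof of Theorem 1 that I know.

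That proof uses a linear estimate around the whole multi-bump configuration, and exponential estimates for the error of the ansatz and its gradient. It computes a large interaction matrix entry by entry, using the equation for the error to find the diagonal entries. It then reduces this matrix to $2\times2$ and $4\times4$ blocks and evaluates their determinants.

**What is new.** Like [AMW], we take the existence of the solutions from [MPW]. The proof of nondegeneracy is new. It applies to any symmetric solutions that are uniformly close to the ansatz, with no rate assumed (Theorem 2). There are three simplifications.

1. The only operator inverted on a function space is, apart from $1-\Delta$, the linearization at a *single* bump.
2. The self-interaction of a bump cancels *exactly* in identity (11), so the error of the ansatz is never expanded. The same identity gives the balance of forces.
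3. The discrete system *factorizes*, in (13). No large matrix or determinant is computed.

Several ingredients are borrowed. Testing against derivatives of $u$ near one bump is the idea of the local Pohozaev method (see, for example, [GMPY]); identity (11) is an integral form of it. The barrier in Lemma 1 and the treatment of a chain of bumps as one edge come from [MPW, AMPW]. Fourier analysis on the polygon is also used in [MW, AMW].

## 2. The solutions and the facts we use

Fix $k\ge7$ and put $s=\sin\frac\pi k<\frac12$. For $\nu\in\mathbb Z/k$, define the unit vectors
$$e_\nu=\Big(\cos\frac{2\pi\nu}k,\ \sin\frac{2\pi\nu}k,\ 0,\dots,0\Big),\qquad \tau_\nu=\frac{e_{\nu+1}-e_\nu}{2s}.$$
They satisfy $\tau_\nu-\tau_{\nu-1}=-2se_\nu$.

Let $\ell\to\infty$ along a sequence. Let the real number $\bar\ell$ and the positive integers $m,n$ depend on $\ell$, with
$$2sm\ell=(2n-1)\bar\ell,\qquad \bar\ell=\ell+\log(2s)+o(1),\qquad m\le \ell^{O(1)}. \tag{H1}$$
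Put $r_0=\bar\ell/(2s)$ and $R_0=r_0+m\ell$. We join the *corners* $r_0e_\nu$ and $R_0e_\nu$ by $3k$ segments, called *chains*, and divide each chain into equal *bonds*:

- the *spoke* $[r_0e_\nu,R_0e_\nu]$ has $m$ bonds of length $\ell$;
- the *inner side* $[r_0e_\nu,r_0e_{\nu+1}]$ is a single bond of length $\bar\ell$;
- the *outer side* $[R_0e_\nu,R_0e_{\nu+1}]$ has $2n$ bonds of length $\bar\ell$.

Let $\{y_i\}$ be the set of endpoints of bonds, and write $i\sim j$ if $[y_i,y_j]$ is a bond. Define signs $\sigma_i$ that equal $+1$ on the spokes, corners included, and alternate along the outer sides. Thus $\sigma_i\sigma_j=-1$ on bonds of the outer sides, and $\sigma_i\sigma_j=1$ on all other bonds.

Let $w$ be the positive radial solution of (1), and let $D_k\subset O(2)$ be the symmetry group of the polygon $\{e_\nu\}$. We consider solutions $u=u_\ell$ of (1) such that
$$u\text{ is }D_k\times O(N-2)\text{-invariant},\qquad \Big\|u-\sum_i\sigma_iw(\cdot-y_i)\Big\|_\infty\to0. \tag{H2}$$

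**Existence theorem** ([MPW]; see also the summary in [AMW, §2]). *For each $k\ge7$ there are a sequence $\ell\to\infty$, parameters satisfying (H1), and solutions of (1) satisfying (H2).*

We use no other result from either paper. We shall prove the following.

**Theorem 2.** *Let $u=u_\ell$ be any solutions of (1) satisfying (H1) and (H2). For all large $\ell$, $u$ is nondegenerate and $\dim\mathcal Z_u=3N-3$.*

### Conventions

Throughout, $\ell$ is large. Positive constants $C,\delta$ may change from line to line. They are independent of $\ell$, and all estimates are uniform in the indices and in the normalized kernel element under consideration.

We write $a\approx b$, and call $a-b$ *negligible*, if $|a-b|\le Ce^{-\delta\ell}$. Negligibility survives multiplication by $\ell^{O(1)}$, summation of $\ell^{O(1)}$ terms, and taking a fixed positive power. Both $R_0$ and the number of points are at most $\ell^{O(1)}$.

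### Geometry

By (H1), the fractions $(2n-1)/m$ tend to $2s$ without being equal to it. Hence $m\to\infty$. Moreover,
$$|y_i-y_j|=\ell+O(1)\ \text{ if } i\sim j,\qquad |y_i-y_j|\ge(1+\delta)\ell\ \text{ for all other } i\neq j. \tag{2}$$
This is clear for two points of the same chain. For the other pairs, note that every point lies on a spoke or an outer side. Points on the two arms of an angle $\theta$, at distances $a,b$ from the vertex, are at least $2\sqrt{ab}\sin(\theta/2)$ apart. There are three cases.

- Chains meeting at an outer corner make an angle $\theta\ge\frac\pi2-\frac\pi k>\frac\pi3$, and $a,b\ge\ell-O(1)$.
- Two spokes make an angle $\theta\ge 2\pi/k$ at the origin. For non-neighbours, either $ab\ge r_0(r_0+\ell)$, or $a=b=r_0$ and $\theta\ge4\pi/k$. Now use $2sr_0=\bar\ell$.
- An outer side is at distance at least $R_0/C\ge m\ell/C$ from every spoke or outer side that it does not meet.

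### Standard facts

**Regularity.** Solutions $u$ of (1) and elements of $\mathcal Z_u$ are $C^2$. They decay exponentially, together with their first two derivatives.

**The ground state.** We have $w+|\nabla w|\le Ce^{-|x|}$, and $\mathcal Z_w$ is spanned by $\partial_1w,\dots,\partial_Nw$ [GNN, K, NT]. The operator $L_w:H^2\to L^2$ is a compact perturbation of an isomorphism. Hence
$$\|\eta\|_{H^2}\le C\|L_w\eta\|_2\qquad\text{if }\eta\in H^2\text{ is $L^2$-orthogonal to }\mathcal Z_w. \tag{3}$$

**The Green function.** The fundamental solution of $1-\Delta$ is the radial function
$$G(t)=(2\pi)^{-N/2}t^{1-N/2}K_{N/2-1}(t),\qquad t=|x|.$$
It is positive and integrable on $\mathbb R^N$, and is $O(e^{-t})$ for $t\ge1$. The classical expansion of the Bessel function at infinity gives
$$-G'(t)=(C_N+o(1))\,t^{-\frac{N-1}2}e^{-t},\qquad \kappa(t):=-\frac{tG''(t)}{G'(t)}=t+\frac{N-1}2+o(1), \tag{4}$$
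with $C_N>0$.

Put $\Gamma=G/G'(\ell)$. For $t=\ell+O(1)$, both $\Gamma'(t)$ and $-\Gamma''(t)$ lie between positive constants, and $\Gamma'''(t)$ is bounded. For a unit vector $\omega$,
$$\nabla\Gamma(t\omega)=\Gamma'(t)\,\omega,\qquad D^2\Gamma(t\omega)=\frac{\Gamma'(t)}t\,M(t,\omega), \tag{5}$$
where $M(t,\omega)$ is the symmetric matrix that acts as $-\kappa(t)$ on $\omega$ and as the identity on $\omega^\perp$.

## 3. An element of the kernel displaces the bumps

Fix $\beta\in(1/p,1)$ and let $d(x)=\min_i|x-y_i|$. The Voronoi cells $V_i=\{x:|x-y_i|=d(x)\}$ partition $\mathbb R^N$ up to a null set.

**Lemma 1.** *We have $\|u\|_\infty\le C$. If $v=u$ or $v\in\mathcal Z_u$, then*
$$|v|+|\nabla v|\le C\|v\|_\infty\, e^{-\beta d}.$$

*Proof.* Fix $\beta'\in(\beta,1)$ and put $h=\sum_ie^{-\beta'|x-y_i|}$. The points $y_i$ are $1$-separated, so $\sum_i e^{-(\beta'-\beta)|x-y_i|}\le C$. Hence $h\le Ce^{-\beta d}$.

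By (H2), $|u|\le Ch+o(1)$. So $\|u\|_\infty\le C$, and there is a fixed $\rho>0$ such that $f'(u)\le1-\beta'^2$ on $\{d\ge\rho\}$.

The function $v$ tends to zero at infinity and solves $\Delta v=(1-W)v$ with $0\le W\le f'(u)$. On $\{d\ge\rho\}$ we have $\Delta h\le\beta'^2h\le(1-W)h$. The inequality $|v|\le e^{\rho}\|v\|_\infty h$ holds on $\{d\le\rho\}$, and therefore everywhere by the maximum principle. Interior gradient estimates give the bound on $\nabla v$. ∎

**Lemma 2.** *There are points $\xi_i=y_i+o(1)$ and linear maps $c_i:\mathcal Z_u\to\mathbb R^N$ with the following properties. The map $y_i\mapsto\xi_i$ commutes with $D_k\times O(N-2)$. With $w_i=\sigma_iw(\cdot-\xi_i)$,*
$$u\approx w_i\quad\text{and}\quad \phi\approx c_i(\phi)\cdot\nabla w_i\quad\text{uniformly on }V_i,\qquad\text{if }\phi\in\mathcal Z_u,\ \|\phi\|_\infty\le1, \tag{6}$$
$$C^{-1}\|\phi\|_\infty\le\max_i|c_i(\phi)|\le C\|\phi\|_\infty\qquad\text{for all }\phi\in\mathcal Z_u, \tag{7}$$
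$$c_i(Xu)\approx X(\xi_i)\qquad\text{for Killing fields with }\|X\|\le1. \tag{8}$$

*Proof.* Let $0\le\chi\le1$ be a smooth radial cutoff, equal to $1$ on $B_{\ell/4}$ and supported in $B_{\ell/3}$, with $\|\chi\|_{C^2}\le C$. Put $\chi_i=\chi(\cdot-y_i)$. We shall use that a uniformly Lipschitz function which is negligible in $L^2$ is uniformly negligible, since $\|\eta\|_\infty\le C\|\eta\|_2^{2/(N+2)}$.

*The centres.* Let $v=\chi_iu$. The function $\Delta v-v+f(v)$ is supported where $\ell/4\le|x-y_i|\le\ell/3$, so it is negligible in $L^2$ by Lemma 1. By (H2), $v-\sigma_iw(\cdot-y_i)\to0$ uniformly. By Lemma 1 it also tends to zero in $L^2$.

Choose $\xi_i$ to minimize $\|v-\sigma_iw(\cdot-\xi)\|_2$ over $|\xi-y_i|\le1$. Then $\xi_i-y_i\to0$, so the minimum is interior. Thus $\eta=v-w_i$ is orthogonal to $\mathcal Z_{w_i}$, and $\|\eta\|_\infty\to0$. We have
$$L_{w_i}\eta=\big[\Delta v-v+f(v)\big]-\big[f(w_i+\eta)-f(w_i)-f'(w_i)\eta\big].$$
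The second bracket is $o(1)|\eta|$, so it can be absorbed in (3). Hence $v\approx w_i$ in $H^1$, and therefore uniformly. Since $(1-\chi_i)u\approx0$ on $V_i$, the first part of (6) follows.

The barycentre $\int xv^2\big/\int v^2$ differs negligibly from $\xi_i$, because $v\approx w_i$ and both functions decay exponentially away from $\xi_i$. Replace $\xi_i$ by this barycentre. The estimate $v\approx w_i$ is preserved, and the $\xi_i$ now inherit the symmetry of $u$.

*The displacements.* Define $c_i(\phi)$ by requiring $c_i(\phi)\cdot\nabla w_i$ to be the $L^2$-projection of $\chi_i\phi$ onto $\mathcal Z_{w_i}$. The upper bound in (7) is immediate. If $\|\phi\|_\infty\le1$, then
$$L_{w_i}(\chi_i\phi)=2\nabla\chi_i\cdot\nabla\phi+\phi\,\Delta\chi_i+\big(f'(w_i)-f'(u)\big)\chi_i\phi\approx0\quad\text{in }L^2,$$
by Lemma 1 and the local Hölder continuity of $f'$. By (3), $\chi_i\phi\approx c_i(\phi)\cdot\nabla w_i$ in $L^2$, and therefore uniformly. Since $(1-\chi_i)\phi\approx0$ on $V_i$, this completes (6). Taking $\|\phi\|_\infty=1$ in (6) gives the lower bound in (7).

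Finally, $|X|\le\ell^{O(1)}$ on the support of $\chi_i$ when $\|X\|\le1$. Hence
$$\chi_i\,Xu\approx X(\chi_iu)\approx Xw_i=X(\xi_i)\cdot\nabla w_i\quad\text{in }L^2,$$
where the equality holds because $w$ is radial. This proves (8). ∎

## 4. The reciprocity identity

**Lemma 3.** *Let $\phi\in\mathcal Z_u$ with $\|\phi\|_\infty\le1$, and put $c_i=c_i(\phi)$. For every $i$,*
$$\sum_{j\sim i}\sigma_i\sigma_j\,D^2\Gamma(\xi_j-\xi_i)\,(c_j-c_i)\approx0. \tag{9}$$
*Moreover, for every $i$,*
$$\sum_{j\sim i}\sigma_i\sigma_j\,\nabla\Gamma(\xi_j-\xi_i)\approx0. \tag{10}$$

*Proof.* Introduce a symmetric bilinear form and local sources:
$$\langle \mu,\mu'\rangle=\int \mu\,(G*\mu'),\qquad \mu_i(\phi)=\mathbf 1_{V_i}f'(u)\phi.$$
The equation $L_u\phi=0$ says that $\phi=\sum_jG*\mu_j(\phi)$. Hence, for $\phi,\psi\in\mathcal Z_u$,
$$\sum_j\langle\mu_i(\psi),\mu_j(\phi)\rangle=\int_{V_i}f'(u)\,\psi\phi .$$
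The right side is symmetric in $\phi$ and $\psi$, and so is the term $j=i$ on the left. This gives the exact identity
$$\sum_{j\ne i}\langle\mu_i(\psi),\mu_j(\phi)\rangle=\sum_{j\ne i}\langle\mu_i(\phi),\mu_j(\psi)\rangle. \tag{11}$$
We evaluate its terms when $\|\phi\|_\infty,\|\psi\|_\infty\le C$.

*Replacing the sources.* Put $g=\chi w^p$ and $g_i=\sigma_ig(\cdot-\xi_i)$. By (6), $\mu_i(\phi)\approx c_i(\phi)\cdot\nabla g_i$ uniformly on $\mathbb R^N$. By Lemma 1 and the decay of $w$, both sides are $O(e^{-p\beta|x-\xi_i|})$. Fix $q\in(1,p\beta)$. A weighted geometric mean of these two bounds gives
$$|\mu_i(\phi)-c_i(\phi)\cdot\nabla g_i|\le Ce^{-\delta\ell}e^{-q|x-\xi_i|}.$$
Since $q>1$, the triangle inequality gives $e^{-|\cdot|}*e^{-q|\cdot|}\le Ce^{-|\cdot|}$. Also $G\le G\mathbf 1_{B_1}+Ce^{-|\cdot|}$, and $G$ is integrable. Therefore
$$\big\langle e^{-q|\cdot-\xi_i|},e^{-q|\cdot-\xi_j|}\big\rangle\le Ce^{-|\xi_i-\xi_j|}.$$
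Multiply (11) by $e^\ell$. By (2), the terms with $j\not\sim i$ are negligible. In the other terms we may replace each source by the corresponding derivative of $g_i$ or $g_j$, with negligible error.

*The interaction of two radial sources.* If $\Delta v=v$ in $B_{\ell/3}(\xi)$, then
$$\int g(\cdot-\xi)\,v=\gamma\,v(\xi),\qquad \gamma=\int g(x)\cosh x_1\,dx\in[C^{-1},C].$$
Indeed, the spherical mean of $v$ about $\xi$ is a regular radial solution of the same equation. It therefore equals $v(\xi)$ times the spherical mean of $\cosh x_1$ about $0$.

Using this mean value property twice gives
$$\langle g(\cdot-\xi),g(\cdot-\xi')\rangle=\gamma^2G(\xi'-\xi)\qquad\text{for }|\xi'-\xi|>2\ell/3.$$
Differentiating in $\xi$ and $\xi'$, we conclude that for $j\sim i$,
$$e^\ell\langle\mu_i(\psi),\mu_j(\phi)\rangle\approx-\gamma^2e^\ell\sigma_i\sigma_j\;c_i(\psi)\cdot D^2G(\xi_j-\xi_i)\,c_j(\phi).$$

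*Translations give (9).* Take $\psi=\omega\cdot\nabla u$, where $\omega$ is any unit vector. By (8), $c_j(\psi)\approx\omega$ for all $j$. So (11) becomes
$$\gamma^2e^\ell\sum_{j\sim i}\sigma_i\sigma_j\;\omega\cdot D^2G(\xi_j-\xi_i)(c_j-c_i)\approx0.$$
By (4), $e^\ell|G'(\ell)|$ is comparable to a power of $\ell$. This proves (9).

*Rotations give (10).* Let $X=\Omega x$ with $\Omega$ skew and $|\Omega|\le1$. By Lemma 1, $\|Xu\|_\infty\le\ell^{O(1)}$. So (9) holds for $\phi=Xu$ by linearity, and then $c_j\approx\Omega\xi_j$ by (8).

Differentiating $\nabla\Gamma(e^{t\Omega}\zeta)=e^{t\Omega}\nabla\Gamma(\zeta)$ at $t=0$ gives $D^2\Gamma(\zeta)\Omega\zeta=\Omega\nabla\Gamma(\zeta)$. Thus (9) says that $\Omega$ applied to the sum in (10) is negligible. Since $\Omega$ is arbitrary and $N\ge2$, (10) follows. ∎

## 5. The discrete system has only rigid motions

**Lemma 4.** *Let $c_i\in\mathbb R^N$ satisfy $|c_i|\le C$ and (9). Then there is a Killing field $X$ with $\|X\|\le C$ such that $c_i\approx X(\xi_i)$ for all $i$.*

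*Proof.* **Step 1: the chains are straight and evenly spaced.** By symmetry, the centres at the corners are $re_\nu$ and $Re_\nu$, with $r=r_0+o(1)$ and $R=R_0+o(1)$.

Let $\zeta,\zeta'$ be consecutive increments of $\xi_i$ along a chain. At their common point, (10) gives $\nabla\Gamma(\zeta)\approx\nabla\Gamma(\zeta')$. Taking norms and using $-\Gamma''\ge1/C$, we get $|\zeta|\approx|\zeta'|$. Then $\zeta\approx\zeta'$ by (5).

So every increment differs negligibly from the average increment of its chain. On the spokes, inner sides and outer sides, these averages are respectively $t_0e_\nu$, $t_1\tau_\nu$ and $t_2\tau_\nu$, where
$$t_0=\frac{R-r}m=\ell+o(1),\qquad t_1=2sr=\bar\ell+o(1),\qquad t_2=\frac{2sR}{2n}=\bar\ell+o(1).$$
Since $\tau_\nu-\tau_{\nu-1}=-2se_\nu$, equation (10) at the inner and outer corners gives
$$2s\,\Gamma'(t_1)\approx\Gamma'(t_0)\approx2s\,\Gamma'(t_2),\qquad\text{and hence}\qquad t_1\approx t_2. \tag{12}$$

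**Step 2: factorization.** In (9) we may replace each increment of $\xi_i$ by the average increment of its chain. The matrix $D^2\Gamma$ is then constant along each chain, and its inverse is $O(\ell)$ by (5). At the interior points of a chain, (9) says that consecutive increments of $c_i$ differ negligibly. So, up to a negligible error, $c_i$ interpolates linearly between its values at the ends of the chain.

Let $a_\nu$ and $b_\nu$ be the values of $c_i$ at $re_\nu$ and $Re_\nu$, and put
$$z_\nu=\frac{b_\nu-a_\nu}{R-r},\qquad M_\nu=M(t_1,\tau_\nu).$$
Define symmetric operators $A,B$ on $(\mathbb R^N)^k$ by
$$(Av)_\nu=\frac{M_{\nu-1}(v_\nu-v_{\nu-1})-M_\nu(v_{\nu+1}-v_\nu)}{4s^2},\qquad (Bv)_\nu=M(t_0,e_\nu)\,v_\nu .$$
Because $t_1\approx t_2$, the same matrices $M_\nu$ serve for both polygons. Divide (9) by $\Gamma'(t_0)$ and use (5) and (12). At the inner and outer corners we obtain, respectively,
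$$Bz-\frac1rAa\approx0,\qquad -Bz+\frac1RAb\approx0.$$
Thus $Aa\approx rBz$ and $Ab\approx RBz$. Subtracting and dividing by $R-r$ gives $Az\approx Bz$. The system therefore splits:
$$A(a-rz)\approx0,\qquad (A-B)z\approx0. \tag{13}$$

**Step 3: the first equation gives a translation.** Put $v=a-rz$. Since $Av\approx0$, there is one vector $F$ with $M_\nu(v_{\nu+1}-v_\nu)\approx F$ for all $\nu$. Summing around the polygon,
$$0=\sum_\nu(v_{\nu+1}-v_\nu)\approx\Big(\sum_\nu M_\nu^{-1}\Big)F.$$
As $\kappa(t_1)\to\infty$, the matrix on the right tends to $\sum_\nu(I-\tau_\nu\tau_\nu^{T})$. This limit is positive definite because the $\tau_\nu$ are not all parallel. Hence $F\approx0$, and $v_\nu\approx v_0$ for all $\nu$.

**Step 4: the second equation gives a rotation.** The operator $A-B$ acts separately on the planar component and on each of the other $N-2$ coordinates. It also commutes with the rotation by $2\pi/k$ combined with the shift of $\nu$. So we may complexify and treat separately the Fourier modes below, indexed by $\theta=\pi l/k$ with $0\le l\le k-1$.

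*Coordinates normal to the plane.* Here all the matrices $M$ act as the identity. The mode $e^{2\mathrm i\nu\theta}$ has eigenvalue $s^{-2}\sin^2\theta-1$. This is independent of $\ell$ and vanishes only for $l=1$ and $l=k-1$. So the normal component of $z_\nu$ is $\approx Se_\nu$ for a linear map $S:\mathbb R^2\to\mathbb R^{N-2}$.

*The planar component.* Let $J$ be the rotation of the plane by $\pi/2$. The modes are
$$Z_\nu=e^{2\mathrm i\nu\theta}(\alpha_1e_\nu-\mathrm i\alpha_2Je_\nu),\qquad(\alpha_1,\alpha_2)\in\mathbb C^2.$$
Put $P=\cos\theta$ and $Q=\cot\frac\pi k\,\sin\theta$. From
$$e_{\nu+1}=s\tau_\nu-\cos\tfrac\pi k\,J\tau_\nu,\qquad e_\nu=-s\tau_\nu-\cos\tfrac\pi k\,J\tau_\nu$$
we get
$$\frac{Z_{\nu+1}-Z_\nu}{2s}=e^{\mathrm i(2\nu+1)\theta}\big[(P\alpha_1+Q\alpha_2)\,\tau_\nu-\mathrm i\,(Q\alpha_1+P\alpha_2)\,J\tau_\nu\big].$$
By summation by parts, the Hermitian form of $A$ is the sum of the forms of $M_\nu$ evaluated on these vectors. So the form of $A-B$ on this mode is $k$ times
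$$\kappa(t_0)|\alpha_1|^2-|\alpha_2|^2-\kappa(t_1)|P\alpha_1+Q\alpha_2|^2+|Q\alpha_1+P\alpha_2|^2. \tag{14}$$

- If $l\ne0$, then $Q\neq0$. After division by $\ell$, (14) tends to the nondegenerate form $|\alpha_1|^2-|P\alpha_1+Q\alpha_2|^2$. So $A-B$ has a uniformly bounded inverse on this mode, and this mode of $z$ is negligible.
- If $l=0$, then (14) equals $(\kappa(t_0)-\kappa(t_1))|\alpha_1|^2$. By (4) and (H1), the coefficient tends to $-\log(2s)>0$. So $\alpha_1\approx0$ in this mode of $z$.

Hence the planar component of $z_\nu$ is $\approx\lambda Je_\nu$ for some real $\lambda$. Altogether,
$$z_\nu\approx\Omega e_\nu,\qquad \Omega=\begin{pmatrix}\lambda J&-S^T\\ S&0\end{pmatrix}. \tag{15}$$
The entries of $\Omega$ come from Fourier coefficients of $z$, so $|\Omega|\le C$.

**Step 5: conclusion.** Let $X(x)=v_0+\Omega x$. Since $r/(R-r)$ is bounded, $\|X\|\le C$. By Steps 3 and 4,
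$$a_\nu=v_\nu+rz_\nu\approx X(re_\nu),\qquad b_\nu=v_\nu+Rz_\nu\approx X(Re_\nu).$$
Along each chain, both $c_i$ and $\xi_i$ interpolate linearly up to negligible errors, and $X$ is affine. Hence $c_i\approx X(\xi_i)$ for all $i$. ∎

## 6. Proofs of the theorems

**Proof of Theorem 2.** Let $\phi\in\mathcal Z_u$ with $\|\phi\|_\infty=1$. By (7), Lemmas 3 and 4, and (8), there is a Killing field $X$ with $c_i(\phi-Xu)\approx0$ for all $i$. By (7) again, $\|\phi-Xu\|_\infty\approx0$.

The constants do not depend on $\phi$. So for all large $\ell$,
$$\operatorname{dist}_{L^\infty}(\phi,\widetilde{\mathcal Z}_u)\le\tfrac12\|\phi\|_\infty\qquad\text{for every }\phi\in\mathcal Z_u.$$
Apply this to $\phi-\psi$ and take the infimum over $\psi\in\widetilde{\mathcal Z}_u$. The distance is at most half of itself, so it is zero. Since $\widetilde{\mathcal Z}_u$ is finite-dimensional, $\phi\in\widetilde{\mathcal Z}_u$. Thus $u$ is nondegenerate.

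Infinitesimal rotations of the last $N-2$ variables annihilate $u$. So $\mathcal Z_u$ is the image under $X\mapsto Xu$ of the $(3N-3)$-dimensional space of fields $v+\Omega x$ with $\Omega$ of the form (15). If such a field had $\|X\|=1$ and $Xu=0$, then (8) would give $v+R\,\Omega e_\nu\approx0$ for all $\nu$. Summing over $\nu$ gives $v\approx0$, and then $\Omega\approx0$, a contradiction. Hence $\dim\mathcal Z_u=3N-3$. ∎

**Proof of Theorem 1.** Take the solutions given by the existence theorem. They are nondegenerate for large $\ell$, by Theorem 2. They change sign because $u(y_i)=\sigma_iw(0)+o(1)$.

By Lemma 1, the set $\{|u|\ge w(0)/2\}$ lies in the union of the disjoint balls $B_C(y_i)$. Suppose $u$ were radial about a point $x_0$. The sphere about $x_0$ through $y_i$ is connected and lies in this set, so it would lie in $B_C(y_i)$. Then $|x_0-y_i|\le C$ for every $i$, contradicting (2).

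Finally, $|u|\ge1/C$ on each ball $B_1(y_i)$ by (H2). The energy is therefore
$$\frac12\int\big(|\nabla u|^2+u^2\big)-\frac1{p+1}\int|u|^{p+1}=\Big(\frac12-\frac1{p+1}\Big)\int|u|^{p+1}\ge\frac mC,$$
which tends to infinity. ∎
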